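\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.7cm,right=2.7cm,top=3.2cm,bottom=2.4cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RTM}{\mathrm{RTM}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\RFA}{\mathrm{RFA}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\ID}{\mathrm{id}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rk}{\operatorname{rank}}
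\newcommand{\define}[1]{\textbf{#1}}

\title{The group of elementary Turing machines: structure, rank and spread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barbieri, Kari and Salo proved that the group of elementary Turing machines on a one-dimensional tape is finitely generated. We prove finite generation when the tape is any infinite finitely generated group, and we find the least number of generators. On $\ZZ^d$ with $n\geq 2$ symbols it is $\max\{2,d\}$ for even $n$ and $d+1$ for odd $n$, whatever the number of states. We show that a reversible machine is elementary exactly when its average movement lies in a certain lattice, and that with at least two states the elementary machines are generated by classical ones. The commutator subgroup is a simple group of infinite spread: given finitely many of its non-trivial elements, a single further element generates the group together with each of them. The group of elementary machines is never finitely presented.
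\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reversible and elementary Turing machines}

A Turing machine can be regarded as a continuous map on the space of pairs consisting of a tape and a state~\cite{Mo91,Ku97}. If machines may read, write and move within any bounded distance of the head, then the reversible ones with tape $\ZZ^d$, $n$ symbols and $k$ states form a group $\RTM(\ZZ^d,n,k)$. This group was introduced by Barbieri, Kari and Salo~\cite{BKS16,BKS25}. They call a machine \define{elementary} if it is a product of local permutations, which never move the head, and finite-state automata, which never write. The elementary machines form a subgroup $\EL(\ZZ^d,n,k)$, and their average movement lies in $(\frac1k\ZZ)^d$.

Two questions were left open in~\cite{BKS16}: whether this condition on the average movement is also sufficient, and whether $\EL(\ZZ^d,n,k)$ is finitely generated. Theorem~1.1 of~\cite{BKS25} answers the second one positively for $d=1$. Its proof uses a generating set for the finite-state automata, found by an argument specific to the line. Here we answer both questions in all dimensions, and in fact on tapes indexed by arbitrary infinite finitely generated groups. Our main concern is how few generators suffice.

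\subsection{Our results and comparisons with other groups}

Throughout, $G$ is a countably infinite group, $n\geq2$ and $k\geq1$. Put
\[
\MM=G^{\ab}\otimes\ZZ[1/n],\qquad \Lambda=\{[g]\otimes1: g\in G\}\leq\MM,\qquad
\Pi=\begin{cases}\ZZ/2\ZZ&\text{if $n$ is odd,}\\0&\text{if $n$ is even.}\end{cases}
\]
Thus $\Lambda$ is the quotient of $G^{\ab}$ by the elements killed by a power of $n$. The \define{rank} of a group is the least size of a generating set. Our main result is the following.

\begin{theorem}\label{thm:rank}
If $G$ is finitely generated, then $\EL(G,n,k)$ is finitely generated, and its rank is $\max\{2,\rk(\Lambda\times\Pi)\}$. In particular, for all $d\geq1$, $n\geq2$ and $k\geq1$,
\[
\rk\EL(\ZZ^d,n,k)=\begin{cases}\max\{2,d\}&\text{if $n$ is even,}\\ d+1&\text{if $n$ is odd.}\end{cases}
\]
\end{theorem}

The hypothesis on $G$ is necessary, since the movements made by a finitely generated group of machines lie in a finitely generated subgroup of $G$.

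In Section~\ref{sec:structure} we study two homomorphisms on $\RTM(G,n,k)$. One is the average movement $\alpha$, with values in $\MM$. We normalize it so that on $\ZZ^d$ it is $k$ times the average movement of~\cite{BKS25}. The other is a sign, with values in $\Pi$.

\begin{theorem}\label{thm:structure}
Let $\DD$ be the commutator subgroup of $\RTM(G,n,k)$.
\begin{enumerate}
\item The map $\Phi=(\alpha,\sgn)\colon\RTM(G,n,k)\to\MM\times\Pi$ is onto and has kernel $\DD$.
\item The group $\DD$ is simple and lies in every non-trivial normal subgroup of $\RTM(G,n,k)$.
\item A reversible machine $T$ is elementary if and only if $\alpha(T)\in\Lambda$.
\end{enumerate}
\end{theorem}

Item (3) answers the first question above. For finitely generated $G$ it also shows that all reversible machines are elementary if and only if $G^{\ab}$ is finite. When $G^{\ab}$ is infinite, $\RTM(G,n,k)$ is not finitely generated, by (1).

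In Section~\ref{sec:generators} we turn to generators. A classical reversible machine on $\ZZ$ reads and writes one cell and moves by at most one step. It is shown in~\cite{BKS25} that such a machine is a permutation of the state-symbol pairs followed by a shift that depends only on the state. These two kinds of machines already give a finite generating set.

\begin{theorem}\label{thm:classical}
Let $G=\langle g_1,\dots,g_d\rangle$. The state-symbol permutations and the state-dependent shifts with steps in $\{e,g_1^{\pm1},\dots,g_d^{\pm1}\}$ generate $\EL(G,n,k)$ if and only if $k\geq2$. In particular, for $k\geq2$, a machine in $\RTM(\ZZ,n,k)$ is a composition of classical reversible machines if and only if $\alpha(T)\in\ZZ$.
\end{theorem}

Theorem~\ref{thm:rank} is deduced from a stronger statement, in which one generator is arbitrary and the other is prescribed modulo $\DD$.

\begin{theorem}\label{thm:spread}
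Let $G$ be finitely generated. Given non-identity machines $T_1,\dots,T_r\in\RTM(G,n,k)$, every coset of $\DD$ contains a machine $S$ such that $\DD\leq\langle T_i,S\rangle$ for all $i=1,\dots,r$.
\end{theorem}

Following~\cite{BW75}, a group $H$ has \define{infinite spread} if for any finitely many non-identity $T_i\in H$ there is $S\in H$ with $\langle T_i,S\rangle=H$ for all $i$.

\begin{corollary}\label{cor:normal}
Let $G$ be finitely generated and let $H$ be a non-trivial normal subgroup of $\RTM(G,n,k)$. If $\Phi(H)$ is finitely generated, then $\rk H=\max\{2,\rk\Phi(H)\}$. If $\Phi(H)$ is cyclic, then $H$ has infinite spread. In particular $\DD$ has infinite spread, and so does $\EL(\ZZ,n,k)$ for even $n$.
\end{corollary}

In Section~\ref{sec:presentations} we show that $\EL(G,n,k)$ is never finitely presented, and record a consequence for the torsion problem.

Some of this fits into a general theory. The group $\RTM(G,n,k)$ is the topological full group of a minimal action of $(\ZZ/n\ZZ\wr G)\times\ZZ/k\ZZ$, and $\DD$ turns out to be its alternating group in the sense of Nekrashevych~\cite{Ne19}. The simplicity of that alternating group, and its finite generation for finitely generated $G$, are instances of his theorems, which extend work of Matui~\cite{Ma06}. Abelianizations of full groups are described, up to an extension and a connecting map, by Matui's AH conjecture, proved by Li for minimal groupoids with comparison~\cite{Li22}. We therefore regard items (1) and (2) of Theorem~\ref{thm:structure} as an explicit computation within this theory, although we prove them directly. Those results do not identify the elementary machines, and they do not determine the rank.

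For Thompson-like groups, much is known about generating pairs. Finitely generated simple vigorous groups have rank two by Bleak, Elliott and Hyde~\cite{BEH20}. Every non-trivial element lies in a generating pair in the groups $V_n$ and $mV$ by Donoven and Harper~\cite{DH20}, and in all finitely generated simple vigorous groups by Bleak, Donoven, Harper and Hyde~\cite{BDHH26}. Vigorous groups can compress a clopen set into a proper part of itself. Turing machines preserve a measure and cannot do this, so these results do not apply. Our substitute is Lemma~\ref{lem:cylinder}, which describes the machines on a cylinder with a number of generators independent of the cylinder. For earlier results on the spread of infinite groups, see also Cox~\cite{Co22}.

\subsection{Preliminaries}

Let $\Sigma=\ZZ/n\ZZ$, $Q=\{1,\dots,k\}$ and $\Omega=\Sigma^G\times Q$. The identity of $G$ is $e$, and $G$ acts by the shifts $\sigma^g(x)_h=x_{g^{-1}h}$, leaving the state alone. For finite $F\subset G$, a \define{pattern} $p\in\Sigma^F$ determines $[p]=\{x: x|_F=p\}$, and the sets $[p]\times\{q\}$ are the \define{$F$-cylinders}. Let $\nu$ be the measure that gives every $F$-cylinder mass $n^{-|F|}$, so that $\nu(\Omega)=k$.

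We use the moving tape model. A \define{local rule} with \define{window} $F$ assigns to each $F$-cylinder $C$ a triple $(p_C,q_C,g_C)\in\Sigma^F\times Q\times G$. The associated Turing machine acts on $C$ by writing $p_C$ on $F$, entering the state $q_C$ and then applying $\sigma^{g_C}$. It maps $C$ homeomorphically onto a $g_CF$-cylinder. Any finite set containing a window is again a window.

The bijective machines form the group $\RTM=\RTM(G,n,k)$. Those with all $g_C=e$ form the subgroup $\LP$ of \define{local permutations}. Those for which $p_C$ is always the pattern of $C$ form the subgroup $\RFA$ of \define{finite-state automata}. Finally $\EL=\langle\LP,\RFA\rangle$. For $G=\ZZ^d$ these are the groups of~\cite{BKS25}, where the moving tape and moving head models are shown to agree for $n\geq2$.

The group $\LP$ is the directed union of the groups $\Sym(\Sigma^F\times Q)$. Let $\LP^+$ be the directed union of the groups $\Alt(\Sigma^F\times Q)$, which is simple. If $n$ is even then $\LP^+=\LP$. If $n$ is odd then $\LP^+$ has index two, and $\LP$ is generated by $\LP^+$ and any transposition of two $F$-cylinders.

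We write $[u,v]=uvu^{-1}v^{-1}$. A machine is \define{supported} in $V$ if it is the identity outside $V$. We use two classical facts about permutation groups.
\begin{itemize}
\item If finite sets $X$ and $Y$ intersect and have at least three elements each, then $\Alt(X)$ and $\Alt(Y)$ generate $\Alt(X\cup Y)$.
\item (Jordan's theorem, \cite[Theorem~3.3E]{DM96}.) A primitive subgroup of $\Sym(X)$ containing a cycle of prime length $p\leq|X|-3$ contains $\Alt(X)$.
\end{itemize}

\section{The structure of the group of reversible Turing machines}\label{sec:structure}

In this section we prove Theorem~\ref{thm:structure}. We define $\DD$ by generators, and identify it with the commutator subgroup in Proposition~\ref{prop:ab}.

\subsection{Partial machines and towers}

A \define{partial machine} is a homeomorphism between clopen subsets of $\Omega$ that is given by a local rule on its domain. Partial machines preserve $\nu$ and are closed under restriction, composition and inversion.

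Call $(x,q)$ \define{free} if $\sigma^g(x)$ and $x$ differ in infinitely many cells for every $g\neq e$. For $g\neq e$ and finite $E\subset G$, the set of $x$ that agree with $\sigma^g(x)$ outside $E$ is closed and nowhere dense. So free points are dense, by Baire's theorem. Partial machines send free points to free points.

Looking at free points, we see that the shift applied by a partial machine $\varphi$ near a point $z$ does not depend on the chosen rule. We denote it by $s_\varphi(z)\in G$ and call $s_\varphi$ the \define{shift indicator}. It satisfies $s_{\varphi\psi}(z)=s_\varphi(\psi z)s_\psi(z)$. We call $\varphi$ \define{stationary} if $s_\varphi$ is constantly $e$.

\begin{lemma}\label{lem:basic}
Let $V,W\subset\Omega$ be clopen.
\begin{enumerate}
\item If $\nu(V)\leq\nu(W)$, there is a stationary partial machine from $V$ into $W$. It is onto if $\nu(V)=\nu(W)$.
\item Every partial machine extends to an element of $\RTM$. A stationary one extends to an element of $\LP$, and to an element of $\LP^+$ if its domain is not $\Omega$.
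\item Two partial machines that agree at a free point agree in a neighborhood of it.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write both sets as unions of $F$-cylinders and match cylinders. For (2), apply (1) to the complements of the domain and the image. If these complements are non-empty, they contain two $F$-cylinders for large $F$, so the parity can be corrected. For (3), a partial machine that fixes a free point applies no shift there. It therefore leaves the state and the pattern in its window unchanged, and is the identity on a cylinder around the point.
\end{proof}

\begin{definition}
A \define{tower} with \define{base} $V\neq\varnothing$ is a finite family $(\varphi_i)_{i\in I}$ of partial machines with domain $V$ and pairwise disjoint images, called its \define{levels}. A permutation $\pi\in\Sym(I)$ acts by $\varphi_i(z)\mapsto\varphi_{\pi(i)}(z)$, and as the identity outside the levels. This embeds $\Sym(I)$ in $\RTM$. For clopen $V'\subset V$, we write $\pi|_{V'}$ for the machine obtained by restricting the base to $V'$.
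\end{definition}

We use cycle notation for these machines. Thus $(\varphi_1\;\varphi_2\;\varphi_3)$ is a \define{3-cycle}, and
\begin{equation}\label{eq:conj}
T(\varphi_1\;\varphi_2\;\varphi_3)T^{-1}=(T\varphi_1\;\;T\varphi_2\;\;T\varphi_3).
\end{equation}
For clopen $W$, let $\DD(W)$ be the group generated by the 3-cycles with levels in $W$, and let $\DD=\DD(\Omega)$. Then $T\DD(W)T^{-1}=\DD(TW)$, so $\DD$ is normal. The group $\LP^+$ is generated by the 3-cycles of stationary towers, so $\LP^+\leq\DD$.

Two operations will be used repeatedly. First, partitioning the base of a 3-cycle expresses it as a product of 3-cycles with smaller bases. We call this \define{splitting}. Second, if the base is small, Lemma~\ref{lem:basic}(1) lets us add two stationary maps $\psi_1,\psi_2$ to the tower, and then
\begin{equation}\label{eq:five}
(\varphi_1\;\varphi_2\;\varphi_3)\in\big\langle(\psi_1\;\psi_2\;\varphi_l): l=1,2,3\big\rangle .
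\end{equation}

\begin{lemma}\label{lem:glue}
If clopen sets $V$ and $W$ intersect, then $\DD(V\cup W)=\langle\DD(V),\DD(W)\rangle$.
\end{lemma}

\begin{proof}
Split a 3-cycle of $\DD(V\cup W)$ until each level lies in $V$ or in $W$ and has measure at most $\nu(V\cap W)/5$. Add two levels inside $V\cap W$ and use~\eqref{eq:five}.
\end{proof}

The next lemma is a case of the simplicity theorem of~\cite{Ne19}, and the proof is the usual double commutator argument.

\begin{lemma}\label{lem:simple}
Every non-trivial subgroup $N\leq\RTM$ normalized by $\DD$ contains $\DD$.
\end{lemma}

\begin{proof}
Take $\ID\neq T\in N$, a non-empty clopen $V$ with $TV\cap V=\varnothing$, and non-commuting $u,v\in\LP^+$ supported in $V$. Then $[[T,u],v]=[u^{-1},v]$ is a non-trivial element of $N\cap\LP^+$. Since $\LP^+$ is simple, $\LP^+\leq N$. The same applies to each conjugate of $N$, so $N$ contains all conjugates of $\LP^+$ in $\RTM$.

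Given a 3-cycle $(\varphi_1\;\varphi_2\;\varphi_3)$, choose a stationary tower $(\psi_1,\psi_2,\psi_3)$ with the same base, and extend the union of the maps $\varphi_l\psi_l^{-1}$ to an element of $\RTM$. By~\eqref{eq:conj}, the 3-cycle is conjugate to an element of $\LP^+$.
\end{proof}

\begin{lemma}\label{lem:moves}
Let $\LP^+\leq K\leq\RTM$. Suppose that for each $g\neq e$ some $T_g\in K$ is the identity on a non-empty clopen set and has shift indicator $g$ at some point. Then $\DD\leq K$. In particular $\DD\leq\EL$.
\end{lemma}

\begin{proof}
By splitting and~\eqref{eq:five}, it suffices to treat a 3-cycle $(\psi_1\;\psi_2\;\varphi)$ in which $\psi_1,\psi_2$ are stationary, $s_\varphi$ is a constant $g$, and the base $V$ is as small as we wish in terms of $g$. If $g=e$, this 3-cycle lies in $\LP^+$.

Otherwise choose a stationary tower $(\psi_1',\psi_2',\chi)$ with base $V$ such that $T_g$ is the identity on the first two levels and has indicator $g$ on the third. By~\eqref{eq:conj}, $(\psi_1'\;\;\psi_2'\;\;T_g\chi)\in K$. The partial machine that sends $\psi'_l(z)$ to $\psi_l(z)$ and $T_g\chi(z)$ to $\varphi(z)$ is stationary, so it extends to an element of $\LP^+$. Conjugating by this element gives $(\psi_1\;\psi_2\;\varphi)\in K$.

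For $K=\EL$, let $W=\{(x,q): x_e=1,\ x_g=0\}$, and let $T_g\in\RFA$ exchange the disjoint sets $W$ and $\sigma^gW$ by $\sigma^{\pm g}$ and fix everything else.
\end{proof}

\subsection{The average movement and the sign}

The \define{average movement} of $T\in\RTM$ is
\[
\alpha(T)=\sum_{g\in G}[g]\otimes\nu\big(s_T^{-1}(g)\big)\in\MM .
\]
It is a homomorphism, by the composition rule for indicators and the invariance of $\nu$.

For even $n$ the sign is the zero map. For odd $n$ we define it by imitating a machine on a finite tape. Let $T\in\RTM$ have window $F$ and rule $(p_C,q_C,g_C)$. Take a finite $E\subset G$ that contains $F$ and all $g_CF$, with $|E|\geq|F|+2$. For each $C$, choose an \emph{even} permutation $\rho_C$ of $E$ with $\rho_C(h)=g_Ch$ for $h\in F$. Define a map $\widehat T$ on $\Sigma^E\times Q$ as follows: on the $E$-cylinders inside $C$, it writes $p_C$ on $F$, enters $q_C$, and moves the content of each cell $h$ to $\rho_C(h)$. This sends the $E$-cylinders inside $C$ bijectively to those inside $T(C)$. Hence $\widehat T$ is a permutation, and we call it a \define{finite model} of $T$.

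\begin{lemma}\label{lem:sign}
Let $n$ be odd. All finite models of $T$ have the same parity $\sgn(T)\in\ZZ/2\ZZ$. The map $\sgn$ is a homomorphism on $\RTM$, and it is non-zero on a transposition of two $F$-cylinders.
\end{lemma}

\begin{proof}
Changing one $\rho_C$ composes $\widehat T$ with the action, on the $E$-cylinders inside $C$, of an even permutation of $E\setminus F$. This action is even, since every homomorphism $\Sym(E\setminus F)\to\ZZ/2\ZZ$ kills the even permutations. Adding to $E$ a cell fixed by all $\rho_C$ replaces $\widehat T$ by $n$ disjoint copies of it, which preserves the parity as $n$ is odd. If $F\subset F'$ and $E$ is large, we may choose each $\rho_C$ to agree with $g_C$ on all of $F'$, and then $\widehat T$ is a model for both windows. So $\sgn$ is well defined.

Let $T'$ have window $F'$. Choose a window $F$ of $T$ so large that $F'\subset g_CF$ for all $C$. Each $T(C)$ then lies in a single $F'$-cylinder $C'$, and $F$ is a window for $T'T$, with shifts $g'_{C'}g_C$. Take models $\widehat T$ and $\widehat{T'}$ on a common large set $E$, choosing each $\rho'_{C'}$ to agree with $g'_{C'}$ on all the sets $g_CF$. Then $\widehat{T'}\,\widehat T$ is a model of $T'T$, with the even cell permutations $\rho'_{C'}\rho_C$. Thus $\sgn$ is a homomorphism. For the last claim, take every $\rho_C$ to be the identity.
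\end{proof}

\begin{proposition}\label{prop:ab}
The homomorphism $\Phi=(\alpha,\sgn)$ maps $\RTM$ onto $\MM\times\Pi$, and $\ker\Phi=\DD=[\RTM,\RTM]$. Given a non-empty clopen set $W$, every coset of $\DD$ contains a machine supported in $W$.
\end{proposition}

\begin{proof}
A 3-cycle is a commutator in $\Sym(3)$, so $\DD\leq[\RTM,\RTM]\leq\ker\Phi$.

Let $\tau=(\psi_1\;\psi_2)$ be a transposition of two $F$-cylinders of measure at most $k/6$. Given $T\in\RTM$, choose a transposition $\tau'$ with the same base, whose levels avoid those of $\tau$ and of $T\tau T^{-1}$. Both $\tau\tau'$ and $T\tau T^{-1}\tau'$ are even permutations of a tower, so they lie in $\DD$. Thus $\tau$ is central modulo $\DD$, and $N=\DD\langle\tau\rangle$ is a normal subgroup containing $\LP$.

For $g\in G$ and clopen $V$, there is a machine supported in $V$ with indicator $g$ on $V$: apply $\sigma^g$, and return to $V$ by Lemma~\ref{lem:basic}(1). Two machines with the same indicator differ by an element of $\LP$, so this machine has a well-defined class $t(g,V)\in\RTM/N$. These classes satisfy
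\[
t(gh,V)=t(g,V)\,t(h,V),\qquad t(g,V\sqcup V')=t(g,V)\,t(g,V').
\]
They generate $\RTM/N$, because the class of $T$ is $\prod_g t(g,s_T^{-1}(g))$.

Conjugating by $\LP$ shows that $t(g,V)$ depends only on $g$ and $\nu(V)$. Two classes with small sets therefore have representatives with disjoint supports, and commute. Hence $\RTM/N$ is abelian, and $[g]\otimes\nu(V)\mapsto t(g,V)$ defines an epimorphism $\MM\to\RTM/N$. Its composition with $\alpha$ is the identity of $\MM$. So $\alpha$ is onto, with kernel $N$.

If $n$ is even then $\tau\in\LP^+$ and $N=\DD$. If $n$ is odd then $\sgn(\tau)\neq0$. In both cases $\Phi$ is onto and has kernel $\DD$. Finally, $\RTM/\DD$ is generated by $\tau$ and by representatives of the classes $t(g,V)$, where $V$ is a small cylinder. All of these may be chosen with support in $W$.
\end{proof}

\subsection{Elementary machines are determined by their average movement}

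For $G=\ZZ^d$, the following is proved in~\cite{BKS25} by averaging over large boxes. We give an argument that does not need amenability.

\begin{proposition}\label{prop:rfa}
We have $\alpha(\RFA)=\Lambda$.
\end{proposition}

\begin{proof}
The automaton that applies $\sigma^g$ in state $1$ and does nothing in the other states has average movement $[g]\otimes1$. So $\Lambda\leq\alpha(\RFA)$.

For the converse, note first that $[h]\otimes n^{-j}\in\Lambda$ whenever $h$ has finite order. Indeed, multiplication by $n$ is injective on $\MM$, hence bijective on the finite group generated by $[h]\otimes1$.

The group of locally constant functions $\Sigma^G\to\ZZ$ has a basis formed by the indicator functions $1_{[p]}$, where $p$ runs over the patterns that do not use the symbol $0$, including the empty pattern. The shift permutes this basis. Choose a representative in each orbit of patterns, and for each $p$ choose $t_p\in G$ carrying the representative to $p$. If $p$ is non-empty, then $t_{gp}^{-1}gt_p$ stabilizes a non-empty finite set of cells, so it has finite order.

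Define an additive map $\theta$ into $\MM/\Lambda$ by $\theta(1_{[p]})=[t_p]\otimes n^{-|p|}$, where $|p|$ is the number of cells of $p$. Write $g\cdot u=u\circ\sigma^{g^{-1}}$. Then, integrating against the uniform Bernoulli measure,
\[
\theta(g\cdot u)-\theta(u)=[g]\otimes\textstyle\int u\qquad\text{in }\MM/\Lambda .
\]
For $u=1_{[p]}$ with $p$ non-empty this follows from the two preceding paragraphs, and for the empty pattern both sides vanish. By additivity it holds for all $u$.

Let $T\in\RFA$ and put $u_g(x)=|\{q: s_T(x,q)=g\}|$. Clearly $\sum_gu_g=k$. Since $T$ does not write, $(g\cdot u_g)(y)$ counts the points with indicator $g$ that $T$ sends into $\{y\}\times Q$. As $T$ is bijective, $\sum_g g\cdot u_g=k$ as well. Modulo $\Lambda$ we obtain $\alpha(T)=\sum_g[g]\otimes\int u_g=\theta(k)-\theta(k)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Items (1) and (2) follow from Proposition~\ref{prop:ab} and Lemma~\ref{lem:simple}. By Lemma~\ref{lem:moves}, $\EL$ contains $\DD\cdot\LP=\ker\alpha$. By Proposition~\ref{prop:rfa}, $\alpha(\EL)=\Lambda$. This gives (3).
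\end{proof}

In particular $\Phi(\EL)=\Lambda\times\Pi$.

\section{Generators}\label{sec:generators}

From now on, $G$ is generated by $g_1,\dots,g_d$.

\subsection{Classical machines generate the elementary ones}

A \define{state-symbol permutation} is an element of $\Sym(\Sigma^{\{e\}}\times Q)$. A \define{state-dependent shift} is a map $(x,q)\mapsto(\sigma^{h_q}(x),q)$, whose \define{steps} are the elements $h_q\in G$. The proof below adds controls to a gate by taking commutators, a standard device for reversible circuits; compare~\cite{BoKS16,BKS25}.

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Let $K\leq\EL$ be the group generated by the machines in the statement. If $k=1$, every element of $K$ has a constant shift indicator, so $K\neq\EL$. Assume that $k\geq2$.

For a map $u$ of $\Sigma^G$, write $u_{(q)}$ for the map that applies $u$ in state $q$ and does nothing in the other states. The group $K$ contains $(\sigma^g)_{(q)}$ for all $g$ and $q$. By conjugation it contains $\Sym(\Sigma^{\{h\}}\times Q)$ for every cell $h$. In particular it contains the machine $\kappa_{h,a}$ that exchanges the states $1$ and $2$ when $x_h=a$.

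Let $K_1$ be the group of all $u\in\bigcup_F\Sym(\Sigma^F)$ with $u_{(1)}\in K$. If $u\in\Sym(\Sigma^F)$ and $p$ is a pattern on cells outside $F$, write $u^p$ for the map that applies $u$ on $[p]$ and is the identity elsewhere. We claim that
\begin{equation}\label{eq:control}
u,v\in K_1\cap\Sym(\Sigma^F),\quad h\notin F,\quad a\in\Sigma\qquad\Longrightarrow\qquad[u,v]^{h\mapsto a}\in K_1 .
\end{equation}
Indeed, $[u_{(1)},\kappa_{h,a}]$ is the identity when $x_h\neq a$. When $x_h=a$, it applies $u$ in state $1$ and $u^{-1}$ in state $2$. Its commutator with $v_{(1)}$ is $([u,v]^{h\mapsto a})_{(1)}$.

Let $m=1$ if $n\geq3$, and $m=2$ if $n=2$. We show that $\Sym(\Sigma^E)\leq K_1$ whenever $|E|=m$. This is clear for $n\geq3$, so let $n=2$. Let $f_h$ flip the cell $h$, and let $c_{h,h'}$ flip the cell $h'$ when $x_h=1$. Then
\[
[(f_{h'})_{(1)},\kappa_{h,1}]=(c_{h,h'})_{(1)}(c_{h,h'})_{(2)} .
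\]
A commutator with $(\sigma^g)_{(1)}$ shows that $u=c_{gh,gh'}\,c_{h,h'}\in K_1$. Given distinct cells $h'$ and $h''$, choose $h$ and $g$ so that $h,h',h'',gh,gh'$ are distinct. Then $[u,f_h]=f_{h'}$, and~\eqref{eq:control} gives $c_{h'',h'}\in K_1$. The flips and controlled flips on two cells generate the affine group of $(\ZZ/2\ZZ)^2$, which is the full symmetric group on four points. This proves the assertion.

Since $|\Sigma^E|\geq3$, we have $[\Alt(\Sigma^E),\Sym(\Sigma^E)]=\Alt(\Sigma^E)$. By~\eqref{eq:control} and induction on $|p|$, it follows that $v^p\in K_1$ for all $v\in\Alt(\Sigma^E)$ and all patterns $p$ on cells outside $E$. Fix $F$ with $|F|\geq2$, and let $E\subset F$ and $p\in\Sigma^{F\setminus E}$ vary. We obtain the alternating groups of subsets of $\Sigma^F$ that form a connected cover of it. Hence $\Alt(\Sigma^F)\leq K_1$, and by permuting states, $\Alt(\Sigma^F\times\{q\})\leq K$ for every $q$.

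Take $h\in F$ and a 3-cycle of $\Sigma^F\times\{1\}$ in which exactly one pattern has $0$ at $h$. For $q\neq1$, conjugate it by the exchange of the states $1$ and $q$ controlled by $x_h=0$. The result is a 3-cycle that meets both $\Sigma^F\times\{1\}$ and $\Sigma^F\times\{q\}$. Thus $\Alt(\Sigma^F\times Q)\leq K$, and so $\LP^+\leq K$.

Lemma~\ref{lem:moves}, with $T_g=(\sigma^g)_{(1)}$, now gives $\DD\leq K$. The machines $(\sigma^g)_{(1)}$ and one state-symbol transposition show that $\Phi(K)=\Lambda\times\Pi$. Hence $K=\EL$. The statement about $\ZZ$ follows from Theorem~\ref{thm:structure}(3) and the description of classical reversible machines in~\cite{BKS25}.
\end{proof}

\subsection{Generators on a cylinder}

The point of the next lemma is that the number of machines does not depend on the cylinder.

\begin{lemma}\label{lem:cylinder}
For every cylinder $U$ there are a clopen set $P\subset U$ and partial machines $\gamma_1,\dots,\gamma_{d+2}$ from $U$ onto $U$ such that the group $\Gamma$ they generate has the following properties.
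\begin{enumerate}
\item The $\Gamma$-translates of $P$ generate the Boolean algebra of clopen subsets of $U$.
\item Every partial machine with domain and image in $U$ agrees, near each point of its domain, with an element of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be an $F$-cylinder, and identify it with $\Sigma^L$, where $L=G\setminus F$. Left multiplication by $g_i$ maps $L\setminus g_i^{-1}F$ onto $L\setminus g_iF$. The omitted sets $g_i^{-1}F\setminus F$ and $g_iF\setminus F$ have the same finite size, so this map extends to a permutation $\rho_i$ of $L$.

Choose a finite non-empty $E\subset L$ such that $\rho_i^{\pm1}(h)=g_i^{\pm1}h$ for all $i$ and all $h\in L\setminus E$. Let $\rho_{d+1}$ be a cycle through $E$. Then $\langle\rho_1,\dots,\rho_{d+1}\rangle$ is transitive on $L$. Indeed, a path in the Cayley graph from $h\in L$ to $E$ follows the maps $\rho_i^{\pm1}$ until it first meets $E$.

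For $i\leq d+1$, let $\gamma_i$ permute the cells of $L$ according to $\rho_i$. This is a partial machine with constant indicator, equal to $g_i$ for $i\leq d$ and to $e$ for $i=d+1$. Fix $h_0\in L$, let $\gamma_{d+2}$ add $1$ to the cell $h_0$, and put $P=\{x\in\Sigma^L: x_{h_0}=0\}$.

By transitivity, $\Gamma$ contains the increment of every cell of $L$, and every set $\{x: x_h=a\}$ with $h\in L$ is a translate of $P$. This gives (1). For (2), let $\varphi$ be such a partial machine and let $z$ be in its domain. Take $\gamma\in\Gamma$ with constant indicator $s_\varphi(z)$. On a small cylinder around $z$, the map $\gamma^{-1}\varphi$ is stationary and writes fixed symbols on finitely many cells of $L$. There it agrees with a product of increments.
\end{proof}

The next argument follows the finite generation proofs of Matui~\cite{Ma06} and Nekrashevych~\cite{Ne19}, where commutators are used to intersect clopen sets.

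\begin{lemma}\label{lem:criterion}
Let $U$, $P$ and $\gamma_j$ be as in Lemma~\ref{lem:cylinder}. Let $(\iota_y)_{y\in I}$ be a tower with base $U$ and $|I|\geq5$, and let $W$ be the union of its levels. Suppose that $K\leq\RTM$ contains $\Alt(I)$, $\Alt(I)|_P$, and for each $j$ a 3-cycle of the form $(\iota_y\gamma_j\;\;\iota_{y'}\;\;\iota_{y''})$. Then $\DD(W)\leq K$.
\end{lemma}

\begin{proof}
For $\gamma\in\Gamma$, let $\gamma^{(y)}$ act as $\iota_y\gamma\iota_y^{-1}$ on the level $y$ and trivially elsewhere. We have
\[
(\iota_y\gamma_j\;\;\iota_{y'}\;\;\iota_{y''})\,(\iota_y\;\iota_{y'}\;\iota_{y''})^{-1}=\gamma_j^{(y)}\big(\gamma_j^{(y')}\big)^{-1}.
\]
By conjugation, this element lies in $K$ for all pairs $y\neq y'$. Taking products, for every $\gamma\in\Gamma$ and $y\neq y'$ the group $K$ contains an element that acts as $\gamma$ on the level $y$ and is supported in the levels $y$ and $y'$.

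Let $\mathcal B$ be the family of clopen $V\subset U$ with $\Alt(I)|_V\leq K$. Take $V\in\mathcal B$ and three distinct indices, and conjugate by three of the elements just found, with $y'$ a fourth index. We get
\begin{equation}\label{eq:twist}
\big(\iota_{y_1}\delta_1|_V\;\;\iota_{y_2}\delta_2|_V\;\;\iota_{y_3}\delta_3|_V\big)\in K\qquad\text{for all distinct }y_1,y_2,y_3\in I\text{ and all }\delta_1,\delta_2,\delta_3\in\Gamma .
\end{equation}
Taking the $\delta_l$ equal shows that $\mathcal B$ is $\Gamma$-invariant. It contains $U$ and $P$ and is closed under complements. It is closed under intersections because $[\pi|_V,\pi'|_{V'}]=[\pi,\pi']|_{V\cap V'}$ and $\Alt(I)$ is perfect. By Lemma~\ref{lem:cylinder}(1), $\mathcal B$ contains all clopen subsets of $U$.

Consider now a 3-cycle $(\varphi_1\;\varphi_2\;\varphi_3)$ with levels in $W$. After splitting and reparametrizing the base, Lemma~\ref{lem:cylinder}(2) lets us assume that $\varphi_l=\iota_{y_l}\delta_l|_V$, with $V\subset U$ and $\delta_l\in\Gamma$. The indices $y_l$ need not be distinct. Choose distinct $y,y'\notin\{y_1,y_2,y_3\}$ and put $\psi_1=\iota_y|_V$ and $\psi_2=\iota_{y'}|_V$. Each $(\psi_1\;\psi_2\;\varphi_l)$ lies in $K$ by~\eqref{eq:twist}, and these generate the alternating group of the five-level tower, which contains the given 3-cycle.
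\end{proof}

\subsection{The commutator subgroup has infinite spread}

We now prove Theorem~\ref{thm:spread}. The machine $S$ will be a product $abc$ with disjoint supports. The factors $a$ and $c$ are cycles of a tower and have coprime lengths, a device familiar from the finite alternating groups and from Thompson's groups~\cite{BW75,DH20}. The factor $b$ carries the machines $\gamma_j$ and the prescribed coset. It may have infinite order, so we cannot remove it by taking a power of $S$. We remove it by a commutator instead.

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
\emph{Choice of points.} Let $z$ be a free point and $O$ its $\RTM$-orbit, which is dense and consists of free points. For each $i$ choose $z_i\in O$ moved by $T_i$. By Lemma~\ref{lem:basic}(3), $z_i$ has a neighborhood $V_i$ on which each $T_j$ either is the identity or has no fixed point. For $T_i$ the second alternative holds.

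We build a finite subset of $O$, starting from the points $z_i$ and $T_iz_i$. All further points are added one at a time, and each is chosen different from the earlier points and from their images under all $T_j^{\pm1}$. This is possible in any non-empty open set.

First add one point in each $V_i$, and continue until the number of points is a prime $p>\max\{kn,2r\}$. Call the resulting set $A$. Then add points labelled $(l,j)$, for $1\leq l\leq2r$ and $0\leq j\leq d+3$, choosing $(2i-1,j)$ and $(2i,j)$ in $V_i$. Let $B_l=\{(l,j): 0\leq j\leq d+3\}$ and $B=\bigcup_lB_l$. By construction, for every $i$:
\begin{enumerate}
\item[(i)] $T_iA$ meets $A$, differs from $A$, and is disjoint from $B$;
\item[(ii)] each $B_l$ is either fixed pointwise by $T_i$ or mapped by $T_i$ outside $A\cup B$;
\item[(iii)] $T_i$ maps $B_{2i-1}\cup B_{2i}$ outside $A\cup B$.
\end{enumerate}

\smallskip
\emph{The tower.} Let $Y=A\cup B\cup\bigcup_iT_i(A\cup B)$. For $y\in Y$ choose $\iota_y\in\RTM$ with $\iota_y(z)=y$. Let $U$ be the $F$-cylinder containing $z$. If $F$ is large, the sets $\iota_y(U)$ are pairwise disjoint, and by Lemma~\ref{lem:basic}(3),
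\begin{equation}\label{eq:levels}
T_i\iota_y=\iota_{T_iy}\quad\text{on }U,\qquad\text{for all }y\in A\cup B\text{ and all }i .
\end{equation}
Since $\nu(\Omega)=kn^{|F|}\nu(U)$, Lemma~\ref{lem:basic}(1) completes these maps to a tower $(\iota_y)_{y\in X}$ with base $U$ whose levels partition $\Omega$. Here $Y\subset X$ and $|X|=kn^{|F|}$. We regard $\Sym(X)$ as a subgroup of $\RTM$.

Put $C=X\setminus(A\cup B)$, so that $|C|=kn^{|F|}-p-|B|$. Adding one cell to $F$ increases $|C|$ by $kn^{|F|}(n-1)$, which is not divisible by $p$. We may therefore assume that $p\nmid|C|$, and also that $|C|\geq3$. Let $P$ and $\gamma_1,\dots,\gamma_{d+2}$ be given by Lemma~\ref{lem:cylinder} for $U$.

\smallskip
\emph{The machine $S$.} Let $a$ be a cycle through $A$ and $c$ a cycle through $C$. Let $W_l$ be the union of the levels indexed by $B_l$, with $l$ read modulo $2r$. Define $b_0$, supported in $\bigcup_lW_l$ and mapping $W_l$ onto $W_{l+1}$, as follows. For even $l$, put $b_0\iota_{(l,j)}=\iota_{(l+1,j)}$. For odd $l$, put
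\[
b_0\iota_{(l,j)}=\iota_{(l+1,j)}\gamma_j\quad\text{if }1\leq j\leq d+2,\qquad
b_0\iota_{(l,j)}=\begin{cases}\iota_{(l+1,\,d+3-j)}&\text{on }P\\ \iota_{(l+1,j)}&\text{on }U\setminus P\end{cases}\quad\text{if }j\in\{0,d+3\}.
\]
By Proposition~\ref{prop:ab}, there is a machine $t$ supported in $W_{2r}$ such that, with $b=b_0t$, the machine $S=abc$ lies in the prescribed coset. The map $b$ still sends each $W_l$ onto $W_{l+1}$, and it agrees with $b_0$ on $W_l$ for odd $l$.

Fix $i$, and put $T=T_i$ and $K=\langle T,S\rangle$. We show that $\DD\leq K$ in three steps.

\smallskip
\emph{Step 1: $K$ contains $\Alt(A\cup C)$.} Let $m=2r|C|$, which is prime to $p$. Then $S^m=a_1\beta$, where $a_1=a^m$ is a cycle through $A$ and $\beta=b^m$ preserves each $W_l$. Write $\beta=\prod_l\beta_l$, with $\beta_l$ supported in $W_l$.

By~\eqref{eq:levels} and (i), $a_2=Ta_1T^{-1}$ is a cycle through $TA\subset A\cup C$. By~\eqref{eq:levels} and (ii), each $T\beta_lT^{-1}$ either equals $\beta_l$ or is supported in levels indexed by $C$. Hence $T\beta T^{-1}$ commutes with $\beta$. Moreover, $A\cup TA$ is disjoint from $B\cup TB$, so $a_1$ and $a_2$ commute with both $\beta$ and $T\beta T^{-1}$. Therefore
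\[
u=[S^m,TS^mT^{-1}]=[a_1,a_2]\in K\cap\Sym(A\cup C).
\]

We check that $u$ does not preserve $A$. The cycle $a_2$ passes through both $A$ and $C$, so $a_2A$ meets $C$. It fixes the non-empty set $A\setminus TA$, so $a_2A$ also meets $A$. Thus $a_2a_1^{-1}a_2^{-1}$, which is a cycle through $a_2A$, does not preserve $A$. Since $a_1$ preserves $A$, the claim follows.

The group $M=\langle ac,u\rangle\leq\Sym(A\cup C)$ is therefore transitive. It contains $a$ and $c$, as their orders are coprime. It is also primitive. Indeed, a block that meets both $A$ and $C$ is invariant under $a$ and $c$, so it is everything. If no block of a block system meets both sets, then the block size divides $p$ and $|C|$, so it is $1$. By Jordan's theorem, $\Alt(A\cup C)\leq M$.

Conjugation by $S$ acts on $\Sym(A\cup C)$ as conjugation by $ac$. So the non-trivial group $K\cap\Sym(A\cup C)$ is normalized by $M$, and hence contains $\Alt(A\cup C)$.

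\smallskip
\emph{Step 2: $K$ contains $\DD(W)$, where $W$ is the union of the levels in $I=A\cup C\cup B_{2i-1}\cup B_{2i}$.} Take $y\in B_{2i-1}\cup B_{2i}$ and distinct $y',y''\in A$. By (i) and (iii), the 3-cycle $(Ty\;\;Ty'\;\;Ty'')$ lies in $\Alt(A\cup C)$. Conjugating by $T^{-1}$ and using~\eqref{eq:levels}, we get $(y\;y'\;y'')\in K$. Hence $\Alt(I)\leq K$.

Take distinct $v,v'\in C$, and conjugate the 3-cycle $(\iota_{(2i-1,j)}\;\;\iota_{c^{-1}v}\;\;\iota_{c^{-1}v'})$ by $S$. For $1\leq j\leq d+2$ this gives
\[
(\iota_{(2i,j)}\gamma_j\;\;\iota_v\;\;\iota_{v'})\in K .
\]
For $j=0$ it gives $\pi'|_P\;\pi|_{U\setminus P}\in K$, where $\pi=((2i,0)\;\,v\;\,v')$ and $\pi'=((2i,d+3)\;\,v\;\,v')$. Multiplying by $\pi^{-1}$, we find $(\pi'\pi^{-1})|_P\in K$. As $\pi'\pi^{-1}\neq\ID$ and $\Alt(I)$ is simple, the conjugates of this element under $\Alt(I)$ generate $\Alt(I)|_P$. Lemma~\ref{lem:criterion} now gives $\DD(W)\leq K$.

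\smallskip
\emph{Step 3: $K$ contains $\DD$.} For $0\leq j<2r$ we have $\DD(S^jW)=S^j\DD(W)S^{-j}\leq K$. The sets $S^jW$ cover $\Omega$, and each contains all the levels indexed by $C$. By Lemma~\ref{lem:glue}, $\DD\leq K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normal} and Theorem~\ref{thm:rank}]
By Theorem~\ref{thm:structure}, $\DD\leq H$ and $H/\DD\cong\Phi(H)$. Let $m=\max\{2,\rk\Phi(H)\}$. As $H$ is non-abelian and maps onto $\Phi(H)$, it needs at least $m$ generators.

Choose $R_1,\dots,R_m\in H$ that generate $H$ modulo $\DD$, with $R_1\neq\ID$. By Theorem~\ref{thm:spread}, there is $S\in R_2\DD$ with $\DD\leq\langle R_1,S\rangle$. Then $R_1,S,R_3,\dots,R_m$ generate $H$.

If $H/\DD$ is cyclic, apply Theorem~\ref{thm:spread} to a coset that generates it. For $T_1,\dots,T_r\in H\setminus\{\ID\}$, we obtain $S$ with $\langle T_i,S\rangle=H$ for all $i$.

Finally, $\EL=\alpha^{-1}(\Lambda)$ is normal and $\Phi(\EL)=\Lambda\times\Pi$, which gives Theorem~\ref{thm:rank}. For $G=\ZZ^d$ we have $\Lambda\cong\ZZ^d$.
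\end{proof}

\begin{remark}
In a finitely generated simple vigorous group, a partner for every non-trivial element can be found in one conjugacy class of elements of order $30$~\cite[Proposition~4.1]{BDHH26}. No bound of this kind holds in $\DD$. If $S$ has order $m$ and $T$ is supported in a non-empty clopen set $V$ with $\nu(V)<k/m$, then $\langle T,S\rangle$ preserves the proper clopen set $\bigcup_jS^jV$, and so does not contain $\DD$. We do not know whether a single conjugacy class of infinite order can serve.
\end{remark}

\section{Presentations and computability}\label{sec:presentations}

Theorem~\ref{thm:rank} cannot be strengthened to finite presentation. On $\ZZ^d$ this also follows from~\cite{BKS16}, since the group is locally embeddable in finite groups without being residually finite. For general $G$ we adapt the classical argument for wreath products~\cite{Ba61}.

\begin{proposition}
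The group $\EL(G,n,k)$ is not finitely presented.
\end{proposition}

\begin{proof}
Let $\Delta=(\ZZ/n\ZZ\wr G)\times\ZZ/k\ZZ$ act on $\Omega$ as follows: $G$ acts by shifts, the generator $\lambda$ of $\ZZ/n\ZZ$ adds $1$ to the cell $e$, and $\ZZ/k\ZZ$ rotates the states. Every machine agrees locally with an element of $\Delta$. This element is unique, as free points have trivial stabilizers in $\Delta$.

For a group $\Delta'$ mapping onto $\Delta$, let $R(\Delta')$ be the set of locally constant maps $\omega\colon\Omega\to\Delta'$ such that $z\mapsto\omega(z)z$ is bijective. It is a group under $(\omega\omega')(z)=\omega(\omega'(z)z)\,\omega'(z)$. The constant maps form a copy of $\Delta'$, and $R(\Delta)=\RTM$.

Let $\widetilde\Delta=(\ZZ/n\ZZ*G)\times\ZZ/k\ZZ$. For finite $E\subset G$, let $\Delta_E$ be its quotient by the relations $[\lambda,g\lambda g^{-1}]=1$ for $g\in E$. The kernel of $\widetilde\Delta\to\Delta$ is the directed union of the kernels of the maps $\widetilde\Delta\to\Delta_E$.

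Suppose that $\EL$ has a finite presentation. We may assume that $\lambda$ and the shifts $\sigma^{g_i}$ are among the generators. Lift these to constant maps in $R(\widetilde\Delta)$, and lift the other generators arbitrarily. Each relator evaluates to a map with finitely many values, all in the kernel of $\widetilde\Delta\to\Delta$. For large $E$, the lifts therefore define a homomorphism $\EL\to R(\Delta_E)$. It follows that $[\lambda,g\lambda g^{-1}]=1$ in $\Delta_E$ for every $g\in G$.

However, the normal closure of $\lambda$ in $\Delta_E$ is the graph product of copies of $\ZZ/n\ZZ$ indexed by $G$, in which distinct $h$ and $h'$ are adjacent when $h^{-1}h'\in E\cup E^{-1}$. For $g\notin E\cup E^{-1}\cup\{e\}$, this group retracts onto the free product of the copies at $e$ and $g$. This is a contradiction, as $G$ is infinite.
\end{proof}

We end by transferring the undecidability of the torsion problem to the smallest non-trivial normal subgroup.

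\begin{corollary}
For $G=\ZZ^d$, the group $\DD$ is a simple group of rank two with decidable word problem and undecidable torsion problem.
\end{corollary}

\begin{proof}
By~\cite{BKS25}, products, inverses and equality of machines are computable from local rules, and it is undecidable whether a given $T\in\EL(\ZZ^d,n,k)$ has finite order. We reduce the latter problem to the torsion problem of $\DD$. Compute $\alpha(T)$. If it is non-zero, then $T$ has infinite order. Otherwise $T^2\in\DD$, so a search finds a word in the two generators of $\DD$ that represents $T^2$. This word has finite order if and only if $T$ does.
\end{proof}

\end{document}
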